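\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\trans}[1]{{}^t\!#1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
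\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}

\title[Quintic del Pezzo threefolds via Koszul cycles]
{Quintic del Pezzo threefolds over an arbitrary base via Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ito, Kanemitsu, Takamatsu and Tanaka
which identifies, over any scheme, quintic del Pezzo threefolds, nets of
quinary alternating forms of rank four, and non-degenerate ternary symmetric
bilinear forms. A threefold and a bilinear form each determine five quadrics.
In both cases the Koszul complex of the quadrics has, up to a scalar, a single
$2$-cycle with linear coefficients, and the Pfaffians of this cycle are the
given quadrics. The theorem follows from this fact and linear duality.
\end{abstract}

\maketitle

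\section{Introduction}

A \emph{$V_5$-variety}, or \emph{quintic del Pezzo threefold}, is a smooth Fano
threefold $Y$ over a field which, over the algebraic closure, has Picard rank
one, index two and $(-K_Y/2)^3=5$. Over $\C$, it has two classical descriptions
by linear algebra \cite{IP99,Muk92}:
\begin{enumerate}
\item \textbf{(Alternating forms)} $Y$ parametrizes the two-dimensional
subspaces of $\C^5$ that are isotropic for a net of alternating forms.
\item \textbf{(A conic)} $Y$ compactifies the space of polar triangles of a
smooth plane conic.
\end{enumerate}
Ito, Kanemitsu, Takamatsu and Tanaka \cite{IKTT} discovered that the resulting
classification holds over every base scheme, provided that the conic is
replaced by a symmetric bilinear form. This note gives a simpler proof of their
theorem. The argument is the same in all characteristics, and it allows
non-reduced and non-Noetherian bases.

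\subsection{The classification over arbitrary schemes}

\begin{defn}\label{defn:objects}
Let $B$ be a scheme. Below, $U$, $N$ and $L$ denote vector bundles on $B$ of
ranks $5$, $3$ and $1$.
\begin{enumerate}
\item A \emph{$V_5$-scheme} is a smooth projective morphism $\pi\colon Y\to B$
whose fibers are $V_5$-varieties.
\item A \emph{net of quinary alternating forms of rank $4$} is a surjection
$\nu\colon\wedge^2U\to N$ such that, at each geometric point of $B$, all
non-zero members of $N^\vee\subset\wedge^2U^\vee$ have rank $4$
(cf.\ \cite[Remark 3.2]{IKTT}).
\item A \emph{non-degenerate ternary symmetric bilinear form} is a map
$\varphi\colon S^2N\to L$ that induces an isomorphism $N\to N^\vee\otimes L$.
\end{enumerate}
The \emph{twist} by a line bundle $M$ replaces $(U,N)$ by
$(U\otimes M,N\otimes M^2)$ in (2), and $(N,L)$ by $(N\otimes M,L\otimes M^2)$
in (3). Two objects are \emph{similar} if one is isomorphic to a twist of the
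other.
\end{defn}

Any map $\mu\colon\wedge^2U\to W$ of vector bundles has a \emph{Pfaffian map}
\[
\pf_\mu\colon\wedge^4U\to S^2W,\qquad
u_1\wedge u_2\wedge u_3\wedge u_4\mapsto
\mu_{12}\mu_{34}-\mu_{13}\mu_{24}+\mu_{14}\mu_{23},
\]
where $\mu_{ij}=\mu(u_i\wedge u_j)$.

\begin{thm}[{\cite[Theorem 1.2]{IKTT}}; see Theorem~\ref{thm:main}]
\label{thm:intro}
For every scheme $B$, the following sets are in bijection, compatibly with
base change:
\begin{itemize}
\item $V_5$-schemes over $B$, up to isomorphism;
\item nets of quinary alternating forms of rank $4$ over $B$, up to similarity;
\item non-degenerate ternary symmetric bilinear forms over $B$, up to
similarity.
\end{itemize}
The $V_5$-scheme of a net $\nu$ parametrizes the rank $2$ subbundles
$P\subset U$ with $\nu(\wedge^2P)=0$. The bilinear form of $\nu$ is the
projection of $S^2N$ onto the cokernel of $\pf_\nu$.
\end{thm}

These two rules are those of \cite[Construction 3.10]{IKTT}, so the bijections
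are the same as theirs. We also obtain the normalized and the stack-theoretic
versions \cite[Theorem 3.3 and Remark 3.5]{IKTT}.

\subsection{Remarks on the proof}

The proof in \cite{IKTT} has three stages. First, projection from a line and a
classification of twisted cubics on a quadric threefold show that there is only
one $V_5$-variety over an algebraically closed field, and hence that it is a
linear section of a Grassmannian. Next, the Grassmann embedding is constructed
in families. Finally, two explicit constructions between nets and bilinear forms
are shown to be mutually inverse. This last stage compares two $3\times15$
matrices of polynomials by means of the invariant theory of nets \cite{Och97}
and an identity for the invariant of degree $15$.

Here one construction serves for all three stages. A $V_5$-scheme is cut out by
five quadrics in seven variables, and the kernel of $\varphi$ consists of five
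quadrics in three variables. Let $q$ be the column of quadrics in either case,
and consider the \emph{linear} equation
\[
Aq=0
\]
for an alternating $5\times5$ matrix $A$ of linear forms. Its solutions are
$2$-cycles in the Koszul complex of $q$, and the cohomology of line bundles on
projective space shows that they form a line. The Pfaffians of a generator form
a $4$-cycle, so they equal $cq$ for a scalar $c$, and an elementary argument
shows that $c$ is a unit. Thus the quadrics and the matrix determine each other.
The two cases are then matched by taking annihilators in $\wedge^2U$, which has
rank $10=3+7$.

The only facts about Fano threefolds that we quote are those of
Theorem~\ref{thm:quoted}~(1). No result of \cite{IKTT} is used. In particular,
uniqueness over an algebraically closed field is now a consequence of the
classification (Corollary~\ref{cor:consequences}).

\begin{rem}
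Several of the ideas come from earlier work.
\begin{enumerate}
\item Over a field, the existence of the matrix $A$ is an instance of the
structure theorem of Buchsbaum and Eisenbud \cite{BE77}. Its use for apolar
ideals of plane curves is well known: see \cite{RS00,Sch01}, and \cite{Fae} for
the conic and $V_5$. Casnati \cite{Cas96} gave a relative version for quintic
covers, and El Khoury and Kustin \cite{EK} built such resolutions over $\Z$
from an inverse system. We do not use these theorems. The complex
\eqref{eq:BE} is that of \cite{BE77}, and we check its exactness directly.
\item The reason to expect a line of $2$-cycles is the classical description of
the last non-zero Koszul homology as an Ext module
\cite[Theorem 1.6.16]{BH}. On the threefold, this homology is the determinant of
the excess conormal bundle, which Debarre and Kuznetsov \cite{DK18} use to map
Gushel--Mukai varieties to a Grassmannian. For families of $V_5$-varieties in
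characteristic zero, see \cite{Kuz25}.
\item The use of the coprime numbers $2$ and $7$ in Lemma~\ref{lem:H}, and the
twist that normalizes a bilinear form, are taken from \cite{IKTT}.
Lemma~\ref{lem:duality} is the usual projective duality argument;
cf.\ \cite[Lemma 3.3]{Kuz18}.
\end{enumerate}
\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} replaces a $V_5$-scheme by its five quadrics.
Section~\ref{sec:main} states the classification in its precise form, gives the
constructions, and proves that they are equivalences.

\subsection*{Notation and conventions}
\begin{itemize}
\item A \emph{subbundle} is locally a direct summand. A map of vector bundles
that is injective on all fibers is an isomorphism onto a subbundle, and two
nested subbundles of the same rank are equal.
\item $\P(W)=\Proj\Sym W$, and $\Gr(U,r)$ parametrizes rank $r$ quotients
of $U$. The Pl\"ucker equations of $\Gr(U,2)\subset\P(\wedge^2U)$ are the
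$4\times4$ Pfaffians.
\item Cohomology and base change is used for smooth projective morphisms over
arbitrary schemes.
\end{itemize}

\section{Preliminaries on $V_5$-schemes}\label{sec:prelim}

\begin{thm}\label{thm:quoted}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item The Picard group of a $V_5$-variety $Y$ over $k$ is torsion free. The
unique class $H$ with $2H=-K_Y$ is very ample, and $h^0(Y,H)=7$.
\item The section ring of a line bundle of degree at least $4$ on a smooth
projective curve of genus one over $k$ is generated in degree one, and its
relations are generated by quadrics.
\end{enumerate}
\end{thm}

For (1) in characteristic zero, see \cite{IP99}. In positive characteristic it
follows from \cite[Corollaries 3.6 and 3.7]{Kaw21}, \cite[Lemma 5]{Meg98} and
\cite[Corollary (5.5)]{Fuj82}; see \cite[Theorems 2.4 and 2.21]{Tan}. For (2),
see \cite{Mum70,SD72}.

\begin{lem}\label{lem:five}
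Let $Y$ be a $V_5$-variety over an algebraically closed field, embedded in
$\P^6$ by $|H|$. Then $Y$ is projectively normal, its ideal is generated by five
independent quadrics, and $H^i(Y,mH)=0$ for $i>0$ and $m\ge0$.
\end{lem}

\begin{proof}
Choose smooth connected linear sections $F=\{x=0\}$ and $C=\{x=y=0\}$ of $Y$.
The curve $C$ has degree five and, by adjunction, genus one. The section rings
of $H$ satisfy $R_Y/(x)\subset R_F$ and $R_F/(y)\subset R_C$. Since
$h^0(Y,H)=7$ and $h^0(C,H)=5$, the map $H^0(Y,H)\to H^0(C,H)$ is onto. Hence
$\Sym H^0(Y,H)$ surjects onto $R_C$ and, by Nakayama's lemma, onto $R_F$ and
then onto $R_Y$.

Thus $R_C$ is the quotient of $R_Y$ by the regular sequence $x,y$. So $R_Y$ is
Cohen--Macaulay and, like $R_C$, is defined by $15-10=5$ quadrics. The
Cohen--Macaulay property gives the vanishing for $i=1,2$, and Serre duality
gives it for $i=3$.
\end{proof}

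\begin{lem}\label{lem:H}
Let $\pi\colon Y\to B$ be a $V_5$-scheme. There is a line bundle on $Y$ that
restricts to $H$ on every geometric fiber. A line bundle that is trivial on
every geometric fiber is a pullback from $B$.
\end{lem}

\begin{proof}
We have $\pi_*\cO_Y=\cO_B$ universally. Hence
$\Pic(Y)/\Pic(B)\to\Pic_{Y/B}(B)$ is injective, and it is bijective if $\pi$ has
a section. The Picard scheme $\Pic_{Y/B}$ exists, and it is \'etale over $B$
because $H^1(\cO)=H^2(\cO)=0$ on the fibers; see
\cite[Sections 8.1, 8.2 and 8.4]{BLR}. A section of an \'etale scheme is
determined by its values at geometric points, which proves the second
assertion.

The equation $2h=[\omega_{Y/B}^{-1}]$ defines an open subscheme of $\Pic_{Y/B}$
with exactly one point in each geometric fiber, that is, a section. \'Etale
locally on $B$, this section is represented by a line bundle $\cH$, and
$\pi_*\cH$ is a vector bundle of rank $7$. Two choices of $\cH$ are isomorphic
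locally on $B$, by an isomorphism that is unique up to a unit $t$ of the base.
Such a unit acts on
\[
\cH^{7}\otimes\pi^*(\det\pi_*\cH)^{-1}\otimes\omega_{Y/B}^{3}
\]
by $t^7t^{-7}=1$. These line bundles therefore glue canonically and descend
to $Y$. Their class on a fiber is $7H-6H=H$.
\end{proof}

\begin{defn}\label{defn:quadrics}
A \emph{system of quadrics in $n$ variables} is a pair $(W,Q)$, where $W$ is a
vector bundle of rank $n$ on $B$ and $Q\subset S^2W$ is a subbundle of rank $5$.
Its zero scheme is denoted by $X_Q\subset\P(W)$, and its twist by $M$ is
$(W\otimes M,Q\otimes M^2)$.

A \emph{similarity} from one object to another is an isomorphism of the first
with a twist of the second, taken up to isomorphisms of the twisting line
bundle. Let $\sQ_7$ be the groupoid, with similarities as morphisms, of systems
in $7$ variables such that $X_Q$ is a $V_5$-scheme whose geometric fibers are
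embedded by $|H|$. Let $\sV$ be the groupoid of $V_5$-schemes over $B$.
\end{defn}

\begin{prop}\label{prop:VQ}
The functor $\sQ_7\to\sV$, $(W,Q)\mapsto X_Q$, is an equivalence.
\end{prop}

\begin{proof}
Given $Y$, take $\cH$ as in the first assertion of Lemma~\ref{lem:H} and put
\begin{equation}\label{eq:WQ}
W=\pi_*\cH,\qquad Q=\ker(S^2W\to\pi_*\cH^2).
\end{equation}
By Lemma~\ref{lem:five}, this is a system of quadrics in $7$ variables whose
formation commutes with base change. The morphism $Y\to X_Q$ is an isomorphism
on fibers and $Y$ is flat over $B$, so it is an isomorphism
\cite[17.9.5]{EGA}.

Conversely, every $(W,Q)\in\sQ_7$ is given by \eqref{eq:WQ} with $\cH=\cO(1)$,
as one sees on fibers. By Lemma~\ref{lem:H}, an isomorphism $X_Q\simeq X_{Q'}$
preserves $\cO(1)$ up to a line bundle from $B$. It therefore comes from a
unique similarity.
\end{proof}

\section{Five quadrics, alternating forms, and the classification}
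\label{sec:main}

\subsection{The precise statement}

A surjection $\varphi\colon S^2N\to L$ is determined by its kernel. We may thus
regard non-degenerate ternary symmetric bilinear forms as systems of quadrics
$(N,\ker\varphi)$, and we denote their groupoid by $\sQ_3$. A system $(N,Q)$ in
$3$ variables lies in $\sQ_3$ if and only if, at each geometric point,
\begin{equation}\label{eq:nondeg}
mN\not\subset Q\quad\text{for every non-zero } m\in N.
\end{equation}
In this case $X_Q$ is empty, since a common zero $x\in N^\vee$ of $Q$ would make
$\varphi$ proportional to the rank one form $x\otimes x$.

\begin{defn}
For $n\in\{3,7\}$, consider surjections $\mu\colon\wedge^2U\to W$ of vector
bundles, where $U$ has rank $5$ and $W$ has rank $n$. Twists are defined as for
nets. Let
\[
X_\mu=\P(W)\cap\Gr(U,2)\subset\P(\wedge^2U)
\]
be the zero scheme of $\pf_\mu$ in $\P(W)$. We denote by $\sA_3$ the groupoid of
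those $\mu$ with $n=3$ and $X_\mu$ empty, and by $\sA_7$ the groupoid of those
with $n=7$ and $X_\mu$ smooth over $B$ of relative dimension $3$. The morphisms
are the similarities.
\end{defn}

Thus $\sA_3$ consists of the nets of rank $4$. For both values of $n$, the
condition says that $X_\mu$ is smooth of codimension $3$ in $\P(W)$ at each of
its points.

\begin{thm}[Classification]\label{thm:main}
For every scheme $B$, the functors of Proposition~\ref{prop:VQ} and
Construction~\ref{construction} are equivalences
\[
\sV\longleftarrow\sQ_7\overset{\Phi}{\longleftarrow}\sA_7
\overset{\perp}{\longleftarrow}\sA_3\overset{\Phi}{\longrightarrow}\sQ_3,
\]
compatible with base change. Moreover, every form in $\sQ_3$ is similar to one
with $\det N$ and $L$ trivial, and every net in $\sA_3$ is similar to one with
$\det U$ and $\det N$ trivial.
\end{thm}

\subsection{First consequences}

\begin{cor}[cf.\ {\cite[Theorem 2.2 and Section 4]{IKTT}}]
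\label{cor:consequences}\hfill
\begin{enumerate}
\item If $Y$ corresponds to $\varphi\colon S^2N\to L$, then $\Aut_{Y/B}$ is the
stabilizer of $\ker\varphi$ in $\PGL(N)$.
\item Over an algebraically closed field there is exactly one $V_5$-variety up
to isomorphism, and it is a linear section of $\Gr(5,3)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:main} over all $B$-schemes. For (2), it suffices
to find an orthonormal basis for $\varphi$, which needs an argument only in
characteristic two. A non-degenerate form of odd rank is not alternating, so
there is a unit vector $g$. Its orthogonal complement has either an orthonormal
basis or a symplectic basis $e,f$. In the latter case $g+e$, $g+f$, $g+e+f$ is
orthonormal.
\end{proof}

\subsection{The constructions}

For a system of quadrics $(W,Q)$, let $\partial$ be the Koszul differential of
$\wedge^\bullet Q\otimes\Sym W$. It is the $\Sym W$-linear antiderivation that
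extends the inclusion $Q\subset S^2W$. Put
\[
Z_Q=\ker\bigl(\partial\colon\wedge^2Q\otimes W\to Q\otimes S^3W\bigr).
\]

\begin{construction}\label{construction}
Let $n\in\{3,7\}$.
\begin{enumerate}
\item ($\perp\colon\sA_3\to\sA_7$) For a surjection $\nu\colon\wedge^2U\to N$,
let $\nu^\perp\colon\wedge^2U^\vee\to(\ker\nu)^\vee$ be the restriction map
(see Lemma~\ref{lem:duality}).
\item ($\Phi\colon\sA_n\to\sQ_n$) Send $\mu\colon\wedge^2U\to W$ to $(W,Q)$,
where $Q$ is the image of $\pf_\mu$ (see Proposition~\ref{prop:Phi}).
\item ($\Psi\colon\sQ_n\to\sA_n$) The sheaf $Z_Q$ is a line bundle (see
Proposition~\ref{prop:key}). Send $(W,Q)$ to the inclusion
$Z_Q\subset\wedge^2Q\otimes W$, read as a map
\[
\mu_Q\colon\wedge^2Q^\vee\to W\otimes Z_Q^{-1}.
\]
\end{enumerate}
\end{construction}

We record the local formulas. Let $e_1,\dots,e_5$ be a basis of $Q$, and let $q$
be the column of quadrics $q_i=\partial e_i$. We identify an element
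$A=\sum_{i<j}a_{ij}\,e_i\wedge e_j$ with the alternating matrix $(a_{ij})$. Then
$\partial A=0$ means $Aq=0$.

Let $A_{\hat\imath}$ be the matrix $A$ without its $i$-th row and column, and
let $\pf(A)$ be the column with entries $(-1)^{i-1}\Pf(A_{\hat\imath})$. Put
$A^{[2]}=\sum_i\Pf(A_{\hat\imath})\,
e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_5$. Then
\begin{equation}\label{eq:identities}
A\pf(A)=0,\qquad \partial A^{[2]}=A\wedge\partial A.
\end{equation}
The first identity is the expansion of a $6\times6$ Pfaffian with a repeated row
and column. The second may be checked over $\Z$ with indeterminates $a_{ij}$ and
$q_i$, where it follows from $2A^{[2]}=A\wedge A$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:duality}
A surjection $\nu\colon\wedge^2U\to N$ with $N$ of rank $3$ lies in $\sA_3$ if
and only if $\nu^\perp$ lies in $\sA_7$.
\end{lem}

\begin{proof}
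The scheme $X_{\nu^\perp}\subset\Gr(U^\vee,2)=\Gr(U,3)$ parametrizes the rank $2$
subbundles $P\subset U$ with $\nu(\wedge^2P)=0$. It is locally defined by three
equations in a smooth scheme of relative dimension six. By the Jacobian
criterion, $\nu^\perp\in\sA_7$ if and only if their differentials along the
fibers are independent at each geometric point of $X_{\nu^\perp}$. So we may
work over an algebraically closed field.

At a point $P=\langle u,v\rangle$ of $X_{\nu^\perp}$, the equation given by a
form $\alpha\in N^\vee$ has differential
\[
\Hom(P,U/P)\ni f\mapsto\alpha(fu,v)+\alpha(u,fv).
\]
This vanishes exactly when $P$ lies in the radical of $\alpha$, which cannot
happen if $\alpha$ has rank $4$. Suppose instead that some $\alpha$ has rank
$2$, so that its radical $R$ has dimension three. The map
$\nu\colon\wedge^2R\to N$ has rank at most two, and so kills a non-zero
bivector. Every element of $\wedge^2R$ is decomposable, so we obtain a point
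$P\subset R$ of $X_{\nu^\perp}$. The differential of $\alpha$ vanishes there.
\end{proof}

\begin{prop}\label{prop:Phi}
Let $\mu\in\sA_n$. Then $\pf_\mu$ is an isomorphism onto a subbundle
$Q\subset S^2W$, and $(W,Q)\in\sQ_n$.
\end{prop}

\begin{proof}
All assertions can be checked on geometric fibers, so we work over an
algebraically closed field $k$. Let $A$ be the matrix of $\mu$, let $q=\pf(A)$,
and let $\cI$ be the ideal sheaf of $X=X_\mu$. We claim that
\begin{equation}\label{eq:BE}
0\to\cO(-5)\xrightarrow{\ q\ }\cO(-3)^5\xrightarrow{\ A\ }\cO(-2)^5
\xrightarrow{\ \trans{q}\ }\cI\to0
\end{equation}
is exact on $\P(W)$. Since $\mu$ is surjective, some entry of $A$ is a unit near
any given point. After a local change of basis,
\[
A=\begin{pmatrix}0&f_3&-f_2\\-f_3&0&f_1\\f_2&-f_1&0\end{pmatrix}
\oplus\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\trans{q}=(f_1,f_2,f_3,0,0).
\]
So \eqref{eq:BE} is locally the sum of an isomorphism and the Koszul complex of
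$f_1,f_2,f_3$. These functions generate the unit ideal outside $X$, and they
form a regular sequence along $X$, which has codimension three. The claim
follows.

Let $\cF$ be the image of $A$. From $0\to\cO(-3)\to\cO(-1)^5\to\cF(2)\to0$ we get
$H^0(\cF(2))=0$. Hence the five Pfaffians are linearly independent.

Suppose $n=3$, so that $\cI=\cO$. Line bundles on $\P^2$ have no $H^1$, so the
two connecting maps of \eqref{eq:BE} give an injection of graded modules
\[
(\Sym W)/(Q)\hookrightarrow\bigoplus_dH^2(\P^2,\cO(d-5)).
\]
By Serre duality, no non-zero element of $H^2(\cO(-4))$ is killed by all linear
forms. This proves \eqref{eq:nondeg}.

Suppose $n=7$. By \eqref{eq:BE}, the sheaves $\cI$ and $\cI(1)$ have no
cohomology. Hence $X$ is connected, $H^1(\cO_X)=0$ and $H^0(\cO_X(1))=W$. The
Grassmannian has degree $5$ and canonical bundle $\cO(-5)$, so its transverse
linear section $X$ has degree $5$ and $\omega_X=\cO(-2)$. The index is then
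exactly two, since its cube divides $(-K_X)^3=40$. Finally, the weak Lefschetz
theorem in \'etale cohomology \cite[VI.7]{Mil80} gives $b_2(X)=1$, the complement
of $X$ in the six-dimensional Grassmannian being a union of three affine open
sets. Together with $H^1(\cO_X)=0$, this shows that $\Pic X$ has rank one.
\end{proof}

For the opposite direction we need to know when a Koszul cycle can have
vanishing Pfaffians.

\begin{lem}\label{lem:ranktwo}
Let $(W,Q)$ be a system of quadrics over an algebraically closed field. Suppose
that $0\ne A\in Z_Q$ and $\pf(A)=0$. Then $Q$ contains $ml_1$, $ml_2$ and $ml_3$
for a non-zero linear form $m$ and independent linear forms $l_1,l_2,l_3$.
\end{lem}

\begin{proof}
The values $A(x)$, for $x\in W^\vee$, form a linear space of decomposable
elements of $\wedge^2Q$. The non-zero ones define two-dimensional subspaces of
$Q$. Any two of these meet non-trivially, since otherwise the sum of the two
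bivectors would have rank four. Hence either all of them contain one vector
$e\ne0$, or all of them lie in one three-dimensional subspace.

In the first case $e\wedge A=0$. Applying $\partial$ gives $(\partial e)A=0$,
which is impossible. In the second case, in a suitable basis,
\[
A=l_1\,e_2\wedge e_3+l_2\,e_3\wedge e_1+l_3\,e_1\wedge e_2,
\]
and $\partial A=0$ says that $l_iq_j=l_jq_i$ for $i,j\le3$. So $q_i=ml_i$ for a
rational function $m$. The $l_i$ are independent because the $q_i$ are. As $l_1$
divides $l_2q_1$, it divides $q_1$, and $m$ is a linear form.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $(W,Q)\in\sQ_n$.
\begin{enumerate}
\item $Z_Q$ is a line subbundle of $\wedge^2Q\otimes W$, and its formation
commutes with base change.
\item If $A$ is a local generator of $Z_Q$, then $\pf(A)=cq$ for a unit $c$ of
$\cO_B$.
\item $\mu_Q$ belongs to $\sA_n$.
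\end{enumerate}
\end{prop}

\begin{proof}
Let $p\colon\P(W)\to B$ be the projection and $\cI$ the ideal sheaf of $X=X_Q$.
Omitting $p^*$ from the notation, consider the Koszul complex
\[
0\to\wedge^5Q(-5)\to\wedge^4Q(-3)\to\wedge^3Q(-1)\to\wedge^2Q(1)\to Q(3)\to\cO(5)
\]
on $\P(W)$, where $\wedge^iQ(d)$ means $(\wedge^iQ)\otimes\cO(d)$. Let
$\cZ\subset\wedge^2Q(1)$ be its sheaf of $2$-cycles, so that $Z_Q=p_*\cZ$. Let
\[
E=\ker\bigl(Q\otimes\cO_X\to(\cI/\cI^2)(2)\bigr),
\]
which is a subbundle of rank two on $X$.

The complex is exact outside $X$. Near a point of $X$, smoothness of $X$ over
$B$ implies that $\cI$ is generated by a regular sequence of length three
\cite[17.12.1]{EGA}. So $Q(-2)$ has a local basis
$\epsilon_1,\dots,\epsilon_5$ whose first three members map to such a sequence
and whose last two map to zero. The $i$-th homology is then
$\cO_X\otimes\wedge^i\langle\epsilon_4,\epsilon_5\rangle$. It vanishes for
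$i>2$, and for $i=2$ restriction of cycles to $X$ identifies it with
$(\det E)(1)$. We obtain an exact sequence
\begin{equation}\label{eq:koszul}
0\to\wedge^5Q(-5)\to\wedge^4Q(-3)\to\wedge^3Q(-1)\to\cZ\to(\det E)(1)\to0.
\end{equation}

(1) Suppose $n=7$. The sheaves $\cO(-5)$, $\cO(-3)$ and $\cO(-1)$ have no
cohomology on $\P^6$, so $Z_Q\simeq p_*((\det E)(1))$. Up to line bundles from
$B$, adjunction gives
\[
(\det E)(1)\simeq\det(\cI/\cI^2)^{-1}(-5)\simeq\omega_{X/B}(2),
\]
and this is a pullback from $B$ by Lemma~\ref{lem:H}. Hence $Z_Q$ is a line
bundle. A local generator of it vanishes nowhere on $X$, so it is non-zero in
every fiber of $\wedge^2Q\otimes W$.

Suppose $n=3$, and put $L=S^2W/Q$. Now $X$ is empty, and $\cO(-1)$ has no
cohomology on $\P^2$. So \eqref{eq:koszul} gives
\[
Z_Q\simeq\ker\bigl(R^2p_*(\wedge^5Q(-5))\to R^2p_*(\wedge^4Q(-3))\bigr).
\]
The map is multiplication by the five quadrics. By duality on $\P(W)$, it is the
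restriction $(S^2W)^\vee\to Q^\vee$ tensored with $\det Q\otimes(\det W)^{-1}$.
Therefore
\begin{equation}\label{eq:Z}
Z_Q\simeq L^{-1}\otimes\det Q\otimes(\det W)^{-1}.
\end{equation}
This isomorphism commutes with base change, because the Koszul complex is an
exact complex of vector bundles. In particular, $Z_Q\to\wedge^2Q\otimes W$ is
again injective on fibers.

In both cases $Z_Q$ is thus a line subbundle. Its pullback to a $B$-scheme $B'$
is contained in the line subbundle $Z_{Q_{B'}}$, and hence equals it.

(2) By \eqref{eq:identities}, $A^{[2]}\in\wedge^4Q\otimes S^2W$ is a cycle.
Twisting the left end of \eqref{eq:koszul} by $\cO(5)$ and applying $p_*$, we see
that
\[
0\to\wedge^5Q\to\wedge^4Q\otimes S^2W\to\wedge^3Q\otimes S^4W
\]
is exact. Thus $A^{[2]}=c\,\partial(e_1\wedge\dots\wedge e_5)$ for a function $c$
on the base. In other words, $\pf(A)=cq$.

Suppose that $c$ vanishes at a geometric point. By (1), $A$ does not vanish
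there, so Lemma~\ref{lem:ranktwo} applies. For $n=3$ it contradicts
\eqref{eq:nondeg}. For $n=7$ it places an integral variety spanning $\P^6$ in a
union of two hyperplanes, which is absurd. Hence $c$ is a unit.

(3) Locally $\mu_Q$ has matrix $A$, so $X_{\mu_Q}=X_Q$ by (2). If $\mu_Q$ were not
surjective, $A$ would vanish at a geometric point of $\P(W)$. By (2), all five
quadrics would vanish to order two at that point of the fiber. This is
impossible, since $X_Q$ is empty or smooth of codimension three.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:intro}]
The constructions $\perp$, $\Phi$ and $\Psi$ commute with isomorphisms and with
base change. They turn a twist by $M$ into a twist by $M^{-1}$, $M^2$ and
$M^{-2}$ respectively, so they are functors for similarities. Since $\perp$ is an
involution on surjections, Lemma~\ref{lem:duality} shows that
$\sA_3\to\sA_7$ is an equivalence. We compute the two composites of $\Phi$
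and $\Psi$.

Let $(W,Q)\in\sQ_n$. By Proposition~\ref{prop:key}~(2), the image of
$\pf_{\mu_Q}$ is $Q\otimes Z_Q^{-2}$. So $\Phi\Psi(W,Q)$ is the twist of $(W,Q)$
by $Z_Q^{-1}$.

Let $\mu\in\sA_n$, and put $(W,Q)=\Phi(\mu)$ and $D=\det U$. The Pfaffian map
identifies $Q$ with $\wedge^4U=U^\vee\otimes D$. Thus
$\mu\in\wedge^2U^\vee\otimes W$ becomes a map $D^2\to\wedge^2Q\otimes W$, which
is non-zero on every fiber. Its image lies in $Z_Q$ because $A\pf(A)=0$, and so
it equals $Z_Q$ by Proposition~\ref{prop:key}~(1). Hence $\Psi\Phi(\mu)$ is the
twist of $\mu$ by $D^{-1}$.

These identifications commute with isomorphisms. Locally on $B$ every similarity
is an isomorphism, so they commute with similarities as well. Therefore $\Phi$
and $\Psi$ are quasi-inverse, and with Proposition~\ref{prop:VQ} we obtain all
the equivalences. Theorem~\ref{thm:intro} follows by passing to isomorphism
classes.

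It remains to normalize. For a non-degenerate form, the isomorphism
$N\simeq N^\vee\otimes L$ gives $(\det N)^2\simeq L^3$. After a twist by
$L\otimes(\det N)^{-1}$, both $\det N$ and $L$ are therefore trivial. Then
$\det Q\simeq(\det N)^4\otimes L^{-1}$ is trivial, and so is $Z_Q$ by
\eqref{eq:Z}. Hence both bundles of the corresponding net
$\wedge^2Q^\vee\to N\otimes Z_Q^{-1}$ have trivial determinant.
\end{proof}

\begin{rem}
Proposition~\ref{prop:key} also explains the explicit net attached to $\varphi$
in \cite[Construction 3.10]{IKTT}. Locally, let $G$ be the Gram matrix of
$\varphi$, so that $Q^\vee$ is the module of symmetric matrices modulo $G$. Their
net is
\[
\nu(P,P')=PG^{-1}P'-P'G^{-1}P\in\wedge^2N^\vee\simeq N.
\]
Evaluation of quadrics at the universal point $x\in N^\vee$ is the class of
$x\,\trans{x}$ in $Q^\vee$. We have
$\nu(x\,\trans{x},P')=x\wedge P'G^{-1}x$, whose wedge product with $x$ is zero.
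This says that $\nu\in Z_Q$. Moreover
$\nu(x\,\trans{x},y\,\trans{y})=(\trans{x}\,G^{-1}y)\,x\wedge y$ does not vanish
identically on any fiber. So $\nu$ generates $Z_Q$.
\end{rem}

\end{document}
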